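\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\quo}{\tbinom{\mu}{\ell}}

\begin{document}

\title{Plethysm, Levi branching and parabolic Kazhdan-Lusztig polynomials
for classical types: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecouvey showed that the coefficients of power sum plethysms of classical
Weyl characters are, up to sign, branching coefficients for subgroups of Levi
type, and that these are values at $1$ of parabolic Kazhdan-Lusztig
polynomials. We give short proofs of both statements. The first is obtained,
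for all classical types at once, by reading Weyl's character formula for the
group and then for the subgroup. The second follows from a rank one relation
in the affine Hecke algebra and from Weyl's formula again. It requires no
quantum groups, Fock spaces or crystals.
\end{abstract}

\section{Introduction}

For a positive integer $\ell$, let $\psi_\ell$ be the substitution
$x_i\mapsto x_i^\ell$ on symmetric functions and let $\varphi_\ell$ be its
adjoint. By a theorem of Littlewood \cite{Li}, the image
$\varphi_\ell(s_\mu)$ of a Schur function is either zero or, up to sign, the
product of the Schur functions indexed by the $\ell$-quotient of $\mu$.
Lascoux, Leclerc and Thibon \cite{LLT} found a $q$-deformation of this
product. Its Schur coefficients were identified with parabolic affine
Kazhdan-Lusztig polynomials in \cite{LT}.

Lecouvey \cite{Le} extended this picture to the Weyl characters $s_\mu$ of
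the groups $G=GL_n$, $SO_{2n+1}$, $Sp_{2n}$ and $SO_{2n}$. Call $\ell$
\emph{admissible} if it is odd, or if $G$ is $GL_n$ or $SO_{2n+1}$. His main
result says that, for admissible $\ell$, either $\varphi_\ell(s_\mu)=0$ or
\begin{equation}
\varphi_\ell(s_\mu)=\varepsilon(u)\sum_\lambda\,[V(\lambda):V_L\quo]\,s_\lambda
\label{I1}
\end{equation}
and, in the latter case,
\begin{equation}
[V(\lambda):V_L\quo]=P^-_{\mu+\rho,\ell\lambda+\rho}(1).
\label{I2}
\end{equation}
Here the Weyl group element $u$, the subgroup of Levi type $L$ and its
dominant weight $\quo$ are given by explicit algorithms. The polynomials
$P^-_{\ell\mu+\rho,\ell\lambda+\rho}(q)$ are thus $q$-analogues of branching
coefficients. Their generating series $H^\ell_\mu$ passes from $s_\mu$ to the
Hall-Littlewood function $Q'_\mu$ as $\ell$ grows. Grojnowski and Haiman
\cite{GH} have a related construction for reductive groups.

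In \cite{Le}, formula (\ref{I1}) is reached through a Jacobi-Trudi identity, a
partition function formula for branching coefficients, and a factorization
carried out separately for each type and parity. Related factorizations of
twisted or universal characters were later obtained by Ayyer and Kumari
\cite{AK} and by Albion \cite{Al1,Al2}, using determinants, skew Schur
functions and cores of partitions. Formula (\ref{I2}) is deduced in \cite{Le},
for $\ell$ large enough, from the character formula for quantum groups at
roots of unity and the Steinberg-Lusztig tensor product theorem. These two
results can be replaced, for every $\ell$, by a product theorem for canonical
bases, due to Leclerc and Thibon \cite[Theorem 6.9]{LT} in type $A$ and to
Lanini and Ram \cite{LR} in general. The proofs of that theorem go through the
straightening laws of a Fock space and use ribbon tableaux or Littelmann
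paths. For the regular case see also Lusztig \cite{Lu1}, Knop \cite{Kn} and
Guilhot \cite{Gu}.

\bigskip

Our purpose is to prove (\ref{I1}) and (\ref{I2}) directly, for every
admissible $\ell$. The stabilizer of $\mu+\rho$ modulo $\ell$ is the Weyl group
of $L$, and the algorithms of \cite{Le} all reduce to the formula
\[
\quo=\frac{\mu+\rho-u\rho}{\ell}.
\]
The only fact to be checked in coordinates is that $u\rho-\ell\rho_L$ is fixed
by this stabilizer. It turns the alternating sum which computes a coefficient
of $\psi_\ell(s_\lambda)$, term by term, into the one which computes a
branching coefficient. This proves (\ref{I1}).

For (\ref{I2}) we keep the plan of \cite{LT,LR}: act on a canonical basis
vector by a central element and compute the result modulo $q$. We work in the
parabolic module itself, where a single two-term relation takes the place of
the straightening laws. Applied at the weight $(1-\ell)\rho$, it reduces the
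required cancellation to Weyl's formula.

The proofs of (\ref{I1}) and (\ref{I2}) therefore use only Weyl's character
formula, the definition of the parabolic Kazhdan-Lusztig basis and the basic
properties of Bernstein's elements. Two deeper theorems, the positivity
theorem of Kashiwara and Tanisaki and the Kato-Lusztig formula, enter only in
Section \ref{secH}. They serve there, as in \cite{Le}, to read off the
properties of $H^\ell_\mu$.

\bigskip

Section 2 fixes the notation, and Section 3 proves (\ref{I1}). Section 4
recalls what we need about affine Hecke algebras. Section 5 proves (\ref{I2})
and the interpolation property. Section 6 comments on even $\ell$ and on the
exceptional groups.

\section{Background}

\subsection{Roots and weights of the classical groups}

Let $G$ be one of the complex groups $GL_n$, $SO_{2n+1}$, $Sp_{2n}$, $SO_{2n}$,
with $n\geq2$ in the last case. The character lattice of its maximal torus is
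$X=\Z^n$, with orthonormal basis $e_1,\dots,e_n$. The set $R^+$ of positive
roots consists of the $e_j-e_i$ with $i<j$, the $e_j+e_i$ with $i<j$ if
$G\neq GL_n$, the $e_i$ if $G=SO_{2n+1}$, and the $2e_i$ if $G=Sp_{2n}$. We
write $\alpha^\vee=2\alpha/(\alpha,\alpha)$, and $r_\alpha$ for the reflection
attached to a root $\alpha$. The simple roots are denoted by $\alpha_i$ and
their reflections by $r_i$. The Weyl group $W$ has length function $l$, sign
character $\varepsilon$ and longest element $w_0$.

Let $Q$ be the root lattice and $P$ the weight lattice, so that
$Q\subset X\subset P$. For $GL_n$ we take $P=X$. Fix $\omega_i\in P$ with
$(\omega_i,\alpha_j^\vee)=\delta_{ij}$. Let $X^+$ be the set of dominant
weights in $X$. It contains the partitions with at most $n$ parts, written in
increasing order. Put
\[
\rho=\begin{cases}
(1,2,\dots,n)&\text{for }GL_n\text{ and }Sp_{2n},\\
(\frac12,\frac32,\dots,n-\frac12)&\text{for }SO_{2n+1},\\
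(0,1,\dots,n-1)&\text{for }SO_{2n}.
\end{cases}
\]
This element of $P$ is the half sum of the positive roots, up to a harmless
$W$-invariant shift for $GL_n$.

Set $J=\{1,\dots,n\}$ for $GL_n$. For the other groups set
$J=\{\pm1,\dots,\pm n\}$, with $e_{-i}=-e_i$ and $\gamma_{-i}=-\gamma_i$ for
$\gamma\in\R^n$. Then $W$ acts on $J$ by $we_i=e_{w(i)}$, and
$(w\gamma)_{w(i)}=\gamma_i$.

\subsection{Blocks and subgroups of Levi type}\label{secLevi}

Consider a partition of $J$ into blocks. If $G\neq GL_n$, assume that it is
stable under $i\mapsto-i$ and that at most one block equals its opposite. We
call this block $B_0$ when it exists. Take the roots $e_j-e_i$ with $i\neq j$
in a common block $B\neq B_0$, together with all roots in the span of
$\{e_i\mid i\in B_0\}$. They form the root system $R_L$ of a subgroup
$L\subset G$ of Levi type containing the maximal torus.

The group $L$ has a factor $GL_{|B|}$ for each block $B\neq B_0$, opposite
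blocks being counted once, and a factor $G_0$ of the same type as $G$ for
$B_0$. Its Weyl group $W_L$ consists of the elements of $W$ which preserve
every block. Let $\rho_L$ be the half sum of $R_L^+=R_L\cap R^+$. Along a block
$B\neq B_0$, read in increasing order, the coordinates of $\rho_L$ increase by
steps of $1$. On $B_0$ they are those of the vector $\rho$ of $G_0$.

\subsection{Weyl characters and branching coefficients}

Let $(x^\beta)_{\beta\in P}$ be the basis of the group ring $\Z[P]$, and write
$f[\beta]$ for the coefficient of $x^\beta$ in $f$. Put
$a_\beta=\sum_{w\in W}\varepsilon(w)x^{w\beta}$. By Weyl's formula, the
character $s_\lambda$ of the irreducible module $V(\lambda)$,
$\lambda\in X^+$, satisfies $s_\lambda a_\rho=a_{\lambda+\rho}$. Hence the
coefficient $\langle f,s_\mu\rangle$ of $s_\mu$ in a $W$-invariant $f\in\Z[X]$
is the coefficient of $x^{\mu+\rho}$ in $fa_\rho$:
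\begin{equation}
\langle f,s_\mu\rangle=\sum_{w\in W}\varepsilon(w)\,f[\mu+\rho-w\rho].
\label{coefG}
\end{equation}
The same argument applies to $L$. If $\kappa\in X$ is $L$-dominant, the
multiplicity in $V(\lambda)$ of the irreducible $L$-module $V_L(\kappa)$ is
therefore
\begin{equation}
[V(\lambda):V_L(\kappa)]=\sum_{z\in W_L}\varepsilon(z)\,
s_\lambda[\kappa+\rho_L-z\rho_L].
\label{coefL}
\end{equation}

\section{Power sum plethysms of Weyl characters}

\subsection{The operators $\psi_\ell$ and $\varphi_\ell$}

The ring homomorphism $\psi_\ell$ of $\Z[P]$ is given by
$\psi_\ell(x^\beta)=x^{\ell\beta}$. Its adjoint sends $s_\mu$, for
$\mu\in X^+$, to the formal series
\[
\varphi_\ell(s_\mu)=\sum_{\lambda\in X^+}
\langle\psi_\ell(s_\lambda),s_\mu\rangle\,s_\lambda .
\]
In \cite{Le} only partitions $\lambda,\mu$ are considered. All our identities
hold coefficient by coefficient, so they include that case.

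For weights $\gamma,\delta$, write $\gamma\equiv\delta$ when
$\gamma-\delta\in\ell X$. Formula (\ref{coefG}) gives
\begin{equation}
\langle\psi_\ell(s_\lambda),s_\mu\rangle
=\sum_{\substack{w\in W\\ w\rho\equiv\mu+\rho}}\varepsilon(w)\,
s_\lambda\Big[\frac{\mu+\rho-w\rho}{\ell}\Big].
\label{sum}
\end{equation}

\subsection{The subgroup attached to a weight modulo $\ell$}

For the rest of Section 3, $\ell$ is admissible. Given $\gamma\in\rho+X$,
divide $J$ into blocks according to the class of $\gamma_i$ in $\R/\ell\Z$. If
$G\neq GL_n$, the block of $i$ equals its opposite exactly when
$2\gamma_i\in\ell\Z$. For $Sp_{2n}$ and $SO_{2n}$ this forces the class $0$,
because $\gamma_i$ is an integer and $\ell$ is odd. For $SO_{2n+1}$ it forces
the class $\ell/2$, because $2\gamma_i$ is odd. So there is at most one such
block, and Section \ref{secLevi} provides a subgroup $L(\gamma)$. It depends
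only on $\gamma$ modulo $\ell X$, and
\begin{equation}
W_{L(\gamma)}=\{w\in W\mid w\gamma\equiv\gamma\}.
\label{stab}
\end{equation}

\begin{lemma}\label{lemrho}
Let $u\in W$ and $L=L(u\rho)$. If $u\rho$ is $L$-dominant, then
$u\rho-\ell\rho_L$ is fixed by $W_L$.
\end{lemma}

\begin{proof}
The element $u^{-1}$ maps $R_L$ onto $R_{L(\rho)}$. It maps $R_L^+$ into $R^+$
since $u\rho$ is $L$-dominant. Hence $u^{-1}\rho_L=\rho_{L(\rho)}$, and we may
assume $u=1$.

As $i$ runs through $J$, the numbers $\rho_i$ increase by steps of $1$, except
that the value $0$ is skipped for $Sp_{2n}$ and repeated for $SO_{2n}$. These
exceptions can only affect $B_0$. Along any other block the $\rho_i$ thus
increase by steps of $\ell$, and $\rho-\ell\rho_L$ is constant there. On the
positive half of $B_0$ the $\rho_i$ are
\[
(\tfrac{\ell}{2},\tfrac{3\ell}{2},\dots),\qquad(\ell,2\ell,\dots),\qquad
(0,\ell,\dots)
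\]
for $SO_{2n+1}$, $Sp_{2n}$ and $SO_{2n}$ respectively. So $\rho-\ell\rho_L$
vanishes on $B_0$.
\end{proof}

\noindent\textbf{Remark:} Equivalently, the simple coroots of $L(\rho)$ have
height $\ell$. In that form the lemma is known: see \cite[\S5]{NPP} and
\cite{Po}, where it serves to evaluate characters at torsion elements, and
compare \cite{BNPP}.

\subsection{Computation of $\varphi_\ell(s_\mu)$}

\begin{theorem}\label{thA}
Let $\ell$ be admissible, $\mu\in X^+$ and $L=L(\mu+\rho)$.
\begin{itemize}
\item If $\mu+\rho\notin W\rho+\ell X$, then $\varphi_\ell(s_\mu)=0$.
\item Otherwise there is a unique $u\in W$ such that $u\rho\equiv\mu+\rho$ and
$u\rho$ is $L$-dominant. The weight $\quo=(\mu+\rho-u\rho)/\ell$ is
$L$-dominant, and
\[
\varphi_\ell(s_\mu)=\varepsilon(u)\sum_{\lambda\in X^+}
[V(\lambda):V_L\quo]\,s_\lambda .
\]
\end{itemize}
\end{theorem}

\begin{proof}
In the first case the sum (\ref{sum}) is empty. In the second case it runs, by
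(\ref{stab}), over a single coset $W_Lu$. Since $\rho$ is regular, exactly one
representative $u$ makes $u\rho$ dominant for $L$. Put $\kappa=\quo\in X$.

For a simple root $\alpha$ of $L$, Lemma \ref{lemrho} gives
$(u\rho,\alpha^\vee)=\ell$. So the integer
$(\kappa,\alpha^\vee)=(\mu+\rho,\alpha^\vee)/\ell-1$ is greater than $-1$, and
$\kappa$ is $L$-dominant. For $z\in W_L$ the lemma also gives
\[
\frac{\mu+\rho-zu\rho}{\ell}=\kappa+\frac{u\rho-zu\rho}{\ell}
=\kappa+\rho_L-z\rho_L .
\]
Thus the sum (\ref{sum}) is $\varepsilon(u)$ times the sum (\ref{coefL}).
\end{proof}

\noindent\textbf{Remarks:}

\noindent$\mathrm{(i):}$ The theorem contains the algorithms of
\cite[\S3.2]{Le}. We have $w\rho\equiv\mu+\rho$ exactly when, for each class in
$\R/\ell\Z$, $w$ carries the block of $\rho$ onto the block of $\mu+\rho$. Such
a $w$ exists if and only if corresponding blocks have the same cardinality. In
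that case $u$ is the bijection which is increasing on each block. (For
$SO_{2n}$ one first changes the sign of $e_1$ if this is needed to obtain an
element of $W$; this does not move $\rho$.)

So one lists the coordinates of $\mu+\rho$ and of $\rho$ in a given class,
subtracts the two lists and divides by $\ell$. The result is the corresponding
component of $\quo$. The sets $I^{(k)}$ and $X^{(k)}$ of \cite{Le} describe the
blocks of $\mu+\rho$, the sets $J^{(k)}$ describe those of $\rho$, and the
permutation constructed there is $u^{-1}$. The reduction to a coset also
occurs there, in coordinates, within each case.

\noindent$\mathrm{(ii):}$ In the second case of the theorem $L$ is conjugate to
$L(\rho)$, so its type does not depend on $\mu$. Moreover
$\varphi_\ell(s_\mu)\neq0$, since $V_L\quo$ occurs in the module $V(\lambda)$
having $\quo$ as an extremal weight.

\noindent$\mathrm{(iii):}$ Let $G=GL_n$ and let $\lambda,\mu$ be partitions.
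Each list for $\rho$ consists of the smallest positive integers in its class,
so the components of $\quo$ are partitions. The multiplicity
$[V(\lambda):V_L\quo]$ is then a Littlewood-Richardson coefficient, and we
recover Littlewood's product formula.

\begin{example}
Take $G=Sp_{16}$, $\ell=3$ and $\mu=(1,2,3,4,4,4,6,6)$, as in \cite{Le}. Then
$\mu+\rho=(2,4,6,8,9,10,13,14)$. The positive half of the class $0$ gives
$\frac13\big((6,9)-(3,6)\big)=(1,1)$. The class $-1$ gives
\[
\tfrac13\big((-13,-10,-4,2,8,14)-(-7,-4,-1,2,5,8)\big)=(-2,-2,-1,0,1,2).
\]
These are the two components of $\quo$, and $L\simeq Sp_4\times GL_6$.
\end{example}

\section{Parabolic Kazhdan-Lusztig polynomials}

This section collects standard definitions and facts, for which we refer to
\cite{De,So}, \cite[\S2]{LT} and \cite[\S\S2--3]{Kn}. Here and in Section
\ref{secKL}, $\ell$ is any positive integer.

\subsection{The affine Weyl group and its alcoves}

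For $\beta\in P$ let $t_\beta$ be the translation of $\R^n$ by $\ell\beta$. Put
$\widehat W=\{t_\beta w\mid\beta\in P,\ w\in W\}$. The subgroup $\widetilde W$
defined by $\beta\in Q$ is generated by the reflections in the hyperplanes
$(\xi,\alpha^\vee)=k\ell$, where $\alpha\in R^+$ and $k\in\Z$. As in
\cite{LT,Le}, the fundamental alcove is taken in the antidominant chamber:
\[
\mathcal A=\{\xi\in\R^n\mid-\ell<(\xi,\alpha^\vee)<0
\text{ for all }\alpha\in R^+\}.
\]
The reflections in its walls form a set $S$ of Coxeter generators of
$\widetilde W$, which contains the $r_i$. We have
$\widehat W=\Omega\ltimes\widetilde W$, where $\Omega$ is the stabilizer of
$\mathcal A$. The length $l(w)$ of $w\in\widehat W$ is the number of
hyperplanes separating $\mathcal A$ from $w\mathcal A$.

For $\gamma\in P$ let $w(\gamma)$ be the shortest element of $\widetilde W$
with $\gamma\in w(\gamma)\overline{\mathcal A}$. Its length $d(\gamma)$ is the
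number of hyperplanes which strictly separate $\gamma$ from $\mathcal A$. If
$r\in S$ does not fix $\gamma$, then $d(r\gamma)=d(\gamma)\pm1$, with the plus
sign when $\gamma$ and $\mathcal A$ are on the same side of the wall of $r$.
Put
\[
\mathcal C=\{\gamma\in P\mid(\gamma,\alpha^\vee)>-\ell
\text{ for all }\alpha\in R^+\},\qquad
D(\gamma)=\sum_{\alpha\in R^+}
\Big\lceil\frac{(\gamma,\alpha^\vee)}{\ell}\Big\rceil .
\]
Counting hyperplanes root by root, we get
\begin{equation}
d(\gamma)=D(\gamma)\ \text{ for }\gamma\in\mathcal C,\qquad
l(t_\beta)=\sum_{\alpha\in R^+}(\beta,\alpha^\vee)\ \text{ for dominant }\beta.
\label{length}
\end{equation}

\subsection{The Hecke algebra and its parabolic modules}

The affine Hecke algebra $\widehat{\mathcal H}$ has a $\Z[q,q^{-1}]$-basis
$(T_w)_{w\in\widehat W}$. Its relations are $T_yT_w=T_{yw}$ when
$l(yw)=l(y)+l(w)$, and $(T_r-q)(T_r+q^{-1})=0$ for $r\in S$. Its bar involution
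is given by $\overline q=q^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$. It acts
on the free $\Z[q,q^{-1}]$-module $M$ with basis $(v_\gamma)_{\gamma\in P}$ by
$T_\tau v_\gamma=v_{\tau\gamma}$ for $\tau\in\Omega$ and, for $r\in S$, by
\begin{equation}
T_rv_\gamma=\begin{cases}
v_{r\gamma}&\text{if }d(r\gamma)>d(\gamma),\\
qv_\gamma&\text{if }r\gamma=\gamma,\\
v_{r\gamma}+(q-q^{-1})v_\gamma&\text{if }d(r\gamma)<d(\gamma).
\end{cases}
\label{action}
\end{equation}
By following a reduced expression of $w$, one sees that
\begin{equation}
T_wv_\gamma=v_{w\gamma}\quad\text{whenever }d(w\gamma)=l(w)+d(\gamma).
\label{up}
\end{equation}

Over the Hecke algebra of $\widetilde W$, the module $M$ is the direct sum of
Deodhar's parabolic modules generated by the $v_\nu$ with
$\nu\in P\cap\overline{\mathcal A}$. It has a bar involution which fixes these
$v_\nu$ and satisfies $\overline{hv}=\overline h\,\overline v$ for
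$h\in\widehat{\mathcal H}$ and $v\in M$. This involution is triangular:
\begin{equation}
\overline{v_\gamma}\in v_\gamma+\sum_{d(\delta)<d(\gamma)}\Z[q,q^{-1}]\,v_\delta .
\label{triang}
\end{equation}
Let $M_0=\bigoplus_\gamma\Z[q]v_\gamma$. There is a unique bar-invariant
element $C_\gamma$ in $v_\gamma+qM_0$. The parabolic Kazhdan-Lusztig
polynomials are defined by
\[
C_\gamma=\sum_\delta(-1)^{d(\gamma)+d(\delta)}P^-_{\delta,\gamma}(q)\,v_\delta .
\]
They vanish unless $\delta$ and $\gamma$ lie in the same orbit
$\widetilde W\nu$, with $\nu\in\overline{\mathcal A}$. In that case
\begin{equation}
P^-_{\delta,\gamma}(q)=\sum_{z\in\widetilde W,\ z\nu=\nu}
(-q)^{l(z)}p_{w(\delta)z,w(\gamma)}(q).
\label{deodhar}
\end{equation}
Here $p_{y,w}(q)=q^{l(w)-l(y)}P_{y,w}(q^{-2})$ is the renormalized ordinary
Kazhdan-Lusztig polynomial, extended to $\widehat W$ by
$p_{y\tau,w\tau'}=\delta_{\tau,\tau'}p_{y,w}$ for $\tau,\tau'\in\Omega$. The
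Hecke algebra of \cite{Le} is written with $q^{-1}$ in place of $q$, but the
polynomials $P^-_{\delta,\gamma}$ are the same.

\subsection{Bernstein elements and the antisymmetrizer}

The rule $Y^\beta=T_{t_\beta}$ for dominant $\beta$ extends to a ring
homomorphism $g\mapsto g(Y)$ from $\Z[P]$ to $\widehat{\mathcal H}$, with
$x^\beta\mapsto Y^\beta$. We use two of its standard properties
(\cite[\S3]{Lu2}, \cite[\S3]{Kn}):
\begin{itemize}
\item[(B1)] if $r_ig=g$, then $g(Y)$ commutes with $T_{r_i}$;
\item[(B2)] if $g$ is $W$-invariant, then $g(Y)$ is bar-invariant.
\end{itemize}
These references start from translations in the chamber containing
$\mathcal A$. Our $Y^\beta$ are the images of theirs under the bar involution,
which affects neither statement.

The antisymmetrizer $E=\sum_{w\in W}(-q)^{l(w)}\overline{T_w}$ of the finite
Hecke algebra satisfies
\[
ET_{r_i}=-q^{-1}E\qquad\text{and}\qquad\overline E=q^{-2l(w_0)}E .
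\]
If $\gamma$ is strictly dominant, then $d(w\gamma)=d(\gamma)-l(w)$ for all
$w\in W$. By (\ref{up}) we have $T_{w^{-1}}v_{w\gamma}=v_\gamma$, and so
\begin{equation}
Ev_\gamma=\sum_{w\in W}(-q)^{l(w)}v_{w\gamma}
\qquad(\gamma\text{ strictly dominant}).
\label{Ev}
\end{equation}
These vectors span $EM$. Indeed, by (\ref{action}), $Ev_{r_i\delta}$ is a unit
multiple of $Ev_\delta$ for every $\delta$, and $Ev_\delta=0$ if
$r_i\delta=\delta$.

\section{Generalized Hall-Littlewood functions}

\subsection{Plethysm and the canonical basis}\label{secKL}

If $\gamma\in\mathcal C$ and $\beta$ is dominant, then (\ref{length}) and
(\ref{up}) give $Y^\beta v_\gamma=v_{\gamma+\ell\beta}$. For any $\gamma\in P$,
the vector
\[
m_\gamma=Y^{-\beta}v_{\gamma+\ell\beta}
\]
is therefore the same for all dominant $\beta$ such that
$\gamma+\ell\beta\in\mathcal C$. We have $m_\gamma=v_\gamma$ for
$\gamma\in\mathcal C$, and $Y^\beta m_\gamma=m_{\gamma+\ell\beta}$ for all
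$\beta,\gamma\in P$. Define a $\Z$-linear map $\pi:\Z[P]\to M$ by
$\pi(x^\gamma)=Em_\gamma$. Then
\begin{equation}
\pi\big(\psi_\ell(g)x^\gamma\big)=E\,g(Y)\,m_\gamma
\qquad\text{for all }g\in\Z[P].
\label{pi}
\end{equation}

\begin{lemma}\label{lemrel}
Let $g\in\Z[P]$ be fixed by $r_i$, and let $\gamma\in P$. Then
\[
\pi\big(\psi_\ell(g)x^\gamma\big)=\begin{cases}
0&\text{if }(\gamma,\alpha_i^\vee)=0,\\
-q\,\pi\big(\psi_\ell(g)x^{r_i\gamma}\big)&\text{if }-\ell<(\gamma,\alpha_i^\vee)<0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\beta$ be a large multiple of $\sum_{j\neq i}\omega_j$. In both cases
$\gamma+\ell\beta$ and $r_i(\gamma+\ell\beta)=r_i\gamma+\ell\beta$ lie in
$\mathcal C$. By (B1), $Y^{-\beta}$ commutes with $T_{r_i}$. So (\ref{action})
gives $T_{r_i}m_\gamma=qm_\gamma$ in the first case and
$T_{r_i}m_\gamma=m_{r_i\gamma}$ in the second. Now apply $Eg(Y)$ and use
$Eg(Y)T_{r_i}=ET_{r_i}g(Y)=-q^{-1}Eg(Y)$.
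\end{proof}

\begin{lemma}\label{lemint}
The map $\pi$ takes its values in $M_0$.
\end{lemma}

\begin{proof}
If $\delta$ is strictly dominant, then $\pi(x^\delta)\in M_0$ by (\ref{Ev}).
Otherwise $(\delta,\alpha_i^\vee)=-j-k\ell$ for some $i$, with $0\leq j<\ell$
and $k\geq0$. Apply Lemma \ref{lemrel} to $\gamma=\delta+k\ell\omega_i$, with
$g=1$ if $k=0$ and $g=x^{-k\omega_i}(1+x^{k\alpha_i})$ if $k>0$. It expresses
$\pi(x^\delta)$ as a $\Z[q]$-combination of the $\pi(x^{\delta+p\alpha_i})$
with $0<p\leq j+k\ell$.

These weights are higher than $\delta$ in the dominance order. They lie on the
segment from $\delta$ to $r_i\delta$, so their norm is at most that of
$\delta$. We conclude by descending induction on the finite set of weights in
a ball centered at $0$.
\end{proof}

The next statement is the case of the product theorem of \cite{LT,LR} that we
need.

\begin{theorem}\label{thC}
For every $\lambda\in X^+$ we have
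$C_{\ell\lambda+\rho}=s_\lambda(Y)Ev_\rho$.
\end{theorem}

\begin{proof}
We first check bar-invariance. By (\ref{Ev}) and (\ref{triang}), the difference
$\overline{Ev_\rho}-Ev_\rho$ involves only vectors $v_\delta$ with
$d(\delta)<d(\rho)$. No such $\delta$ is strictly dominant, by (\ref{length}).
But the difference lies in $EM$, so it is a combination of the vectors
(\ref{Ev}). Hence it is zero. By (B2), $s_\lambda(Y)Ev_\rho$ is bar-invariant
too.

It remains to compute this vector modulo $qM_0$. By Lemma \ref{lemint} we can
define
\[
\Phi:\Z[P]\to M_0/qM_0,\qquad
\Phi(g)=\pi\big(\psi_\ell(g)\,x^{(1-\ell)\rho}\big)\bmod qM_0 .
\]
The weight $(1-\ell)\rho$ has pairing $1-\ell$ with every simple coroot, so
Lemma \ref{lemrel} applies to it for every $i$. Together with Lemma
\ref{lemint}, it gives $\Phi(g+r_ig)=0$. Thus
$\Phi(wg)=\varepsilon(w)\Phi(g)$ for all $w\in W$, and
\[
|W|\,\Phi(g)=\Phi\Big(\sum_{w\in W}\varepsilon(w)\,wg\Big).
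\]
By Weyl's formula, $x^\rho s_\lambda$ and $x^{\lambda+\rho}$ have the same
antisymmetrization $a_{\lambda+\rho}$. Since $M_0/qM_0$ is torsion free, we get
$\Phi(x^\rho s_\lambda)=\Phi(x^{\lambda+\rho})$. By (\ref{pi}) and (B1), the
left side is the class of $s_\lambda(Y)Ev_\rho$. The right side is the class
of $Ev_{\ell\lambda+\rho}$, which by (\ref{Ev}) is that of
$v_{\ell\lambda+\rho}$. So $s_\lambda(Y)Ev_\rho$ has the two properties which
characterize $C_{\ell\lambda+\rho}$.
\end{proof}

\noindent\textbf{Remark:} The antisymmetry of $\Phi$ corresponds to a
congruence which Lanini and Ram derive from their straightening laws and then
combine with an involution on paths.

\bigskip

Now set $q=1$ and identify $v_\gamma$ with $x^\gamma$. Then $M$ becomes
$\Z[P]$, on which $T_w$ acts as the permutation $w$ of the monomials. The
element $Y^\beta$ acts as multiplication by $x^{\ell\beta}$, and $Ev_\rho$
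becomes $a_\rho$. Hence $C_{\ell\lambda+\rho}$ becomes
$\psi_\ell(s_\lambda)a_\rho$. Taking the coefficient of $x^{\mu+\rho}$, we
obtain:

\begin{corollary}\label{cor}
For every $\ell\geq1$ and all $\lambda,\mu\in X^+$,
\[
\langle\psi_\ell(s_\lambda),s_\mu\rangle
=(-1)^{d(\ell\lambda+\rho)+d(\mu+\rho)}P^-_{\mu+\rho,\ell\lambda+\rho}(1).
\]
\end{corollary}

\subsection{Branching coefficients as values at $q=1$}

\begin{theorem}\label{thB}
Let $\ell$ be admissible and let $\lambda,\mu\in X^+$, with
$\mu+\rho\in W\rho+\ell X$. With $L$ and $\quo$ as in Theorem \ref{thA},
\[
P^-_{\mu+\rho,\ell\lambda+\rho}(1)=[V(\lambda):V_L\quo].
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thA}, Corollary \ref{cor} and (\ref{length}), the two sides
agree up to the sign $\varepsilon(u)(-1)^{D(\ell\lambda+\rho)+D(\mu+\rho)}$. We
may assume that the multiplicity is nonzero, so that $\lambda-\quo\in Q$. We
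have
\[
D(\gamma+\ell\beta)=D(\gamma)+\sum_{\alpha\in R^+}(\beta,\alpha^\vee),
\]
and the last sum is even for $\beta\in Q$. Since $\mu+\rho=u\rho+\ell\quo$, it
suffices to show that $D(\rho)+D(u\rho)$ has the parity of $l(u)$.

For $\alpha\in R^+$ put $c_\alpha=(u\rho,\alpha^\vee)/\ell$. Then
$D(u\rho)=\sum\lceil c_\alpha\rceil$ and $D(\rho)=\sum\lceil|c_\alpha|\rceil$.
Exactly $l(u)$ of the $c_\alpha$ are negative. None of these is an integer: if
$c_\alpha\in\Z$, then $r_\alpha\in W_L$ by (\ref{stab}), so $\alpha\in R_L^+$
and $c_\alpha>0$. Since $\lceil c\rceil+\lceil-c\rceil=1$ for $c\notin\Z$, the
claim follows.
\end{proof}

\subsection{The functions $H^\ell_\mu$}\label{secH}

Following \cite{Le}, put for $\mu\in X^+$
\[
G^\ell_\mu=\sum_{\lambda\in X^+}P^-_{\mu+\rho,\ell\lambda+\rho}(q)\,s_\lambda
\qquad\text{and}\qquad H^\ell_\mu=G^\ell_{\ell\mu}.
\]
The Hall-Littlewood function is
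$Q'_\mu(t)=\sum_\lambda K_{\lambda,\mu}(t)s_\lambda$. Here Lusztig's
$t$-analogue of weight multiplicity $K_{\lambda,\mu}(t)$ is the coefficient of
$x^{\mu+\rho}$ in $a_{\lambda+\rho}\prod_{\alpha\in R^+}(1-tx^{-\alpha})^{-1}$.
We quote two classical results.
\begin{itemize}
\item The polynomials $P^-_{\delta,\gamma}(q)$ have nonnegative integer
coefficients (Kashiwara and Tanisaki \cite{KT}).
\item Let $n_\lambda$ be the longest element of $Wt_\lambda W$, which for our
choice of alcove is $t_\lambda w_0$. Then
$p_{n_\mu,n_\lambda}(q)=K_{\lambda,\mu}(q^2)$ for dominant $\lambda,\mu$ (Kato
\cite{Ka}, Lusztig \cite{Lu1}).
\end{itemize}
The square on $q$ comes from the normalization of $p_{y,w}$. It is suppressed
in \cite{Le}.

\begin{theorem}\label{thH}
Let $\ell$ be admissible and $\mu\in X^+$.
\begin{enumerate}
\item The coefficients of $G^\ell_\mu$ and $H^\ell_\mu$ lie in
$\mathbb N[q]$. At $q=1$, the coefficient of $s_\lambda$ in $H^\ell_\mu$ is
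$[V(\lambda):V_{L(\rho)}(\mu)]$.
\item $H^1_\mu=s_\mu$.
\item If $\ell>(\rho,\alpha^\vee)$ for every root $\alpha$, then
$H^\ell_\mu=Q'_\mu(q^2)$. This condition holds for $\ell\geq n$ if $G=GL_n$,
and for $\ell\geq2n$ in the other cases.
\end{enumerate}
\end{theorem}

\begin{proof}
$1:$ Positivity is the first quoted result. For the weight $\ell\mu$, the data
of Theorem \ref{thA} are $L=L(\rho)$, $u=1$ and $\binom{\ell\mu}{\ell}=\mu$.
Now apply Theorem \ref{thB}.

$2:$ For $\ell=1$ we have $L(\rho)=G$. By assertion 1, the coefficient of
$s_\lambda$ for $\lambda\neq\mu$ lies in $\mathbb N[q]$ and vanishes at $q=1$,
so it is zero. The coefficient of $s_\mu$ is $P^-_{\mu+\rho,\mu+\rho}=1$.

$3:$ If $\lambda-\mu\notin Q$, then $K_{\lambda,\mu}(t)=0$, and the coefficient
of $s_\lambda$ in $H^\ell_\mu$ vanishes by assertion 1. Suppose
$\lambda-\mu\in Q$. The hypothesis says that $w_0\rho\in\mathcal A$, so
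$\ell\lambda+\rho$ lies in the open alcove $n_\lambda\mathcal A$. Its
stabilizer in $\widetilde W$ is therefore trivial, and
$w(\ell\lambda+\rho)=n_\lambda\tau$, where $\tau\in\Omega$ depends only on
$\lambda$ modulo $Q$. Likewise $w(\ell\mu+\rho)=n_\mu\tau$. Formula
(\ref{deodhar}) now gives
$P^-_{\ell\mu+\rho,\ell\lambda+\rho}(q)=p_{n_\mu,n_\lambda}(q)
=K_{\lambda,\mu}(q^2)$.
\end{proof}

\section{Further remarks}

\subsection{Even $\ell$ in types $C$ and $D$}

Admissibility was needed only to ensure that at most one block equals its
opposite, and to identify its class. For $Sp_{2n}$ or $SO_{2n}$ with $\ell$
even, the class $\ell/2$ can occur as well as the class $0$, and formula
(\ref{I1}) can fail. For instance
$\varphi_2(s_0)=s_0-s_1+s_2-\cdots$ for $Sp_2$.

Corollary \ref{cor} remains valid, and so does the identity
$H^\ell_\mu=Q'_\mu(q^2)$ for $\ell>2n$. Indeed only $w=1$ then contributes to
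(\ref{sum}) for the weight $\ell\mu$. So the coefficient of $s_\lambda$ in
$H^\ell_\mu$ still vanishes when $\lambda-\mu\notin Q$, and the rest of the
proof is unchanged.

\subsection{Exceptional groups}

Sections 4 and \ref{secKL} apply to any root system. The proofs of Theorems
\ref{thA} and \ref{thB} depend on the type only through (\ref{stab}) and Lemma
\ref{lemrho}. Let $G$ be an adjoint exceptional group, so that $X=Q$, and put
$R_{L(\gamma)}=\{\alpha\mid(\gamma,\alpha^\vee)\in\ell\Z\}$. Then (\ref{stab})
holds, because stabilizers in $\widetilde W$ are generated by reflections.

According to Polo's classification \cite[Theorem 2.1]{Po}, $R_{L(\rho)}$ is of
Levi type and its simple coroots have height $\ell$, with the following
exceptions: $\ell=2$ for $G_2$; $\ell\in\{2,3\}$ for $F_4$, $E_6$ and $E_7$;
and $\ell\in\{2,3,4,5,8\}$ for $E_8$. Given that classification, both theorems
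hold with the same proofs for all other values of $\ell$.

\end{document}
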